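\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\defst}{\stackrel{\rm def}{=}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Conformal coupling from geodesic motion and the rigidity of four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a static $n$-dimensional space-time, the conformally coupled scalar field
gives a one-particle Hamiltonian with the potential $\xi_c(n)R$, while DeWitt's
quantization of geodesic motion gives $R/6$ at the origin of Riemannian
coordinates. Tagirov observed that the coefficients agree only for $n=4$. Here
the complete potentials are compared. An exact identity shows that DeWitt's
potential contains $\xi_c(n)$ for every $n$, and that the discrepancy at the
origin comes from a total derivative with the coefficient $n-4$. On a closed
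space with finite fundamental group, the two Hamiltonians coincide if and only
if $n=4$ and the metric is round. Curved closed spaces on which they coincide
exist exactly for $n=4$ and $n\ge7$. The closed spaces of non-positive curvature
on which DeWitt's potential is independent of the origin are classified in all
dimensions.
\end{abstract}
\maketitle

In the papers \cite{cht,tg1}, the requirement that a fast scalar particle move
quasi-classically was shown to select the \emph{conformal coupling}
\begin{equation}
\xi=\xi_c(n)\defst\frac{n-2}{4(n-1)}
\end{equation}
of the field to the curvature of an $n$-dimensional space-time $V_n$. Let $V_n$
be globally static, with the metric form
$c^2dt^2-\omega_{ij}(u)du^idu^j$. Its spatial section $\Sigma$ is taken to be
smooth, connected and complete, of dimension $d=n-1\ge2$. The Laplace--Beltrami
operator $\triangle$ and all curvatures below refer to $\omega_{ij}$, with $R>0$
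on spheres. The non-relativistic Hamiltonian is
\begin{equation}
\hat H_0=-\frac{\hbar^2}{2m}\bigl(\triangle-V^{(q)}\bigr),
\end{equation}
and the field-theoretical (FT) approach gives the \emph{quantum potential}
$V^{(q)}=\xi_cR$.

Quantization of the classical mechanics (CM) of geodesic motion gives another
potential. Fix an origin $u_0$, write $u=\exp_{u_0}(sv)$ with $|v|=1$, and let
$\theta$ be the Jacobian of $\exp_{u_0}$. Thus
$\theta=\sqrt{\det\omega_{ij}}$ in Riemannian coordinates. DeWitt's propagator
\cite{dw} is proportional to $t^{-d/2}\theta^{-1/2}\exp(ims^2/2\hbar t)$. It
solves the Schr\"odinger equation exactly with the potential
\begin{equation}
Q(u,u_0)\defst|\theta|^{1/2}\,\triangle\,|\theta|^{-1/2},
\qquad Q(u,u)=\tfrac16R(u). \label{Q}
\end{equation}
This formula defines $Q$ along every geodesic from $u_0$, except at conjugate
points. In Riemannian coordinates it reads
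$Q=-\theta^{-1/2}\partial_i(\omega^{ij}\partial_j\theta^{1/2})$, which is also
the potential of the canonical ordering $\hat p_i\omega^{ij}\hat p_j$
\cite{tg18}. The results below therefore apply to both formalisms.

Tagirov \cite{mys} pointed out that $\xi_c(n)=1/6$ only for $n=4$, and he left
this unexplained in later work \cite{tg12,tg18}. That comparison uses only the
value of $Q$ at the origin. It is known that other rules of quantization change
the coefficient \cite{ful}, and that a conformal Laplacian can be obtained by
imposing conformal symmetry on the rule \cite{do}. Away from the origin, $Q$ has
been studied mainly on special spaces. It is constant on compact Lie groups
\cite{dow} and on their duals $G_{\mathbb C}/G$, and it is known explicitly on
symmetric spaces; see \cite{are,cam}. I know of no earlier converse, valid in
all dimensions, which does not assume a symmetry of the metric.

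The first result locates the conformal coupling inside $Q$. Let $\nu$ be the
unit tangent of the geodesic at $u$. Let $\sigma$ be the \emph{shear}, that is,
the trace-free second fundamental form of the geodesic sphere $s={\rm const}$,
and let $\nabla_\perp$, $\triangle_\perp$ be the gradient and Laplacian of this
sphere. For closed $\Sigma$, write $\langle\cdot\rangle_s$ for the Liouville
average over $(u_0,v)$ at fixed $s$, and $\langle R\rangle$ for the mean of $R$.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every metric and every $n$,}
\begin{equation}
Q=\frac{n-2}4\,\Ric(\nu,\nu)+\frac{n-4}4\,\partial_s^2\ln|\theta|
+\frac{n-2}4\,|\sigma|^2+|\theta|^{1/2}\triangle_\perp|\theta|^{-1/2}.
\label{id}
\end{equation}
\emph{If $\Sigma$ is closed and $s$ is less than the conjugate radius, then}
\begin{equation}
\langle Q\rangle_s=\xi_c(n)\langle R\rangle
+\frac{n-4}4\,\frac{d^2}{ds^2}\langle\ln\theta\rangle_s
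+\frac14\Bigl\langle(n-2)|\sigma|^2-|\nabla_\perp\ln\theta|^2\Bigr\rangle_s.
\label{sum}
\end{equation}
\emph{If, moreover, the curvature tensor differs from that of constant curvature
$-1$ by a sufficiently small $\varepsilon$ in the $C^1$ norm, then}
\begin{equation}
\limsup_{T\to\infty}\Bigl|\frac1T\int_0^T\langle Q\rangle_s\,ds
-\xi_c(n)\langle R\rangle\Bigr|\le C_n\varepsilon^2. \label{far}
\end{equation}

So one and the same quantization gives $1/6$ on short geodesics and, on
hyperbolic spaces, exactly $\xi_c(n)$ on long ones.

The other results concern two conditions, each imposed only for $u_0$ near $u$:
\begin{itemize}
\item[(I)] $Q(u,u_0)$ is \emph{independent} of $u_0$, so that the CM approach
defines a single Hamiltonian;
\item[(C)] $Q(u,u_0)=\xi_c(n)R(u)$, so that the CM and FT Hamiltonians
\emph{coincide}.
\end{itemize}
Clearly (C) implies (I), and (I) means that $Q=R(u)/6$.

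\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\Sigma$ be closed.}

(a) \emph{If {\rm(I)} holds, then $\pi_2(\Sigma)=0$, and either there are no
conjugate points or $\pi_3(\Sigma)$ is a non-zero free abelian group. If, in
addition, $\Sigma$ is covered by a homotopy sphere, then $n=4$ and the metric is
round.}

(b) \emph{If {\rm(I)} holds and some closed geodesic is hyperbolic, then $n=4$
and the curvature is a negative constant.}

(c) \emph{If the sectional curvature is non-positive, then {\rm(I)} holds if and
only if the universal cover is a product of a Euclidean space and symmetric
spaces $G_{\mathbb C}/G$, with $G$ compact and simple. Either kind of factor may
be absent.}

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $\Sigma$ be closed. For $n=4$, condition
{\rm(C)} holds if and only if the curvature is constant. For $n\ne4$, a non-flat
$\Sigma$ satisfying {\rm(C)} exists if and only if $n\ge7$, and every such
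$\Sigma$ has $R=0$, infinite $\pi_1$, $\pi_2=0$ and $\pi_3\ne0$. In particular,
if $\pi_1(\Sigma)$ is finite, the two Hamiltonians coincide if and only if $n=4$
and $\Sigma$ is a quotient of a round three-sphere.}

\medskip
Let us derive these statements in turn.

\emph{Proof of Theorem 1.} Put $\ell=\ln|\theta|$ and denote $\partial_s$ by a
prime. The mean curvature of the geodesic sphere is $h=(d-1)/s+\ell'$, and
$\triangle=\partial_s^2+h\partial_s+\triangle_\perp$. Hence
\[
Q=-\tfrac12\ell''-\tfrac14\ell'^2-\frac{d-1}{2s}\,\ell'
+|\theta|^{1/2}\triangle_\perp|\theta|^{-1/2}.
\]
The Raychaudhuri equation $h'+h^2/(d-1)+|\sigma|^2+\Ric(\nu,\nu)=0$ is
equivalent to
\[
-\tfrac14\ell'^2-\frac{d-1}{2s}\,\ell'
=\frac{d-1}4\bigl(\ell''+|\sigma|^2+\Ric(\nu,\nu)\bigr),
\]
and substitution gives (\ref{id}). The geodesic flow preserves the Liouville
measure, so $\langle\Ric(\nu,\nu)\rangle_s=\langle R\rangle/(n-1)$. This
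produces $\xi_c(n)$. The area element of the sphere is $dA=s^{d-1}\theta\,dv$,
and therefore
\[
\int\theta^{1/2}\triangle_\perp\theta^{-1/2}\,dv
=s^{1-d}\!\int\theta^{-1/2}\triangle_\perp\theta^{-1/2}\,dA
=-\frac14\int|\nabla_\perp\ell|^2\,dv .
\]
This proves (\ref{sum}).

For (\ref{far}), the sectional curvatures lie in $[-b^2,-a^2]$ with
$a,b=1+O(\varepsilon)$. The principal curvatures of the spheres lie between
$a\coth as$ and $b\coth bs$. Thus $\sigma=O(\varepsilon)$ and $\ell'$ is
bounded, so the total derivative in (\ref{sum}) contributes $O(1/T)$. It remains
to show that $\nabla_\perp\ell=O(\varepsilon)$ uniformly for $s\ge1$.

Vary the geodesic by a normal Jacobi field $Y$ with $Y(0)=0$ and $|Y(s)|=1$.
Rauch's comparison gives $|Y(r)|+|Y'(r)|\le Ce^{-a(s-r)}$. The covariant
variation of a parallel frame is $O(|Y'(0)|+\int_0^r|Y|)$, so it obeys a bound
of the same form. In this frame the matrix ${\cal R}$ of the Jacobi equation is
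$-1$ plus components of a tensor of $C^1$ norm at most $\varepsilon$. Hence
$\delta{\cal R}(r)=O(\varepsilon e^{-a(s-r)})$. Variation of constants gives
\[
\delta\ell=-\int_0^s\tr\bigl({\cal G}(r,r)\,\delta{\cal R}(r)\bigr)\,dr,
\]
where ${\cal G}$ is the Dirichlet Green function of $-\partial_r^2-{\cal R}$ on
$[0,s]$. Since $-{\cal R}\ge a^2$, one has $\|{\cal G}(r,r)\|\le1/(2a)$, and so
$\delta\ell=O(\varepsilon)$. \hfill$\Box$

\medskip
At $s=0$ one has $\ell''=-\Ric(\nu,\nu)/3$, and the last term of (\ref{sum})
vanishes. Equation (\ref{sum}) then reduces to
\begin{equation}
\frac16=\xi_c(n)-\frac{n-4}{12(n-1)} .
\end{equation}
The whole discrepancy found in \cite{mys} is thus the initial value of the total
derivative, and four is the dimension in which that derivative is absent.

The proof of Theorem 2 needs three lemmas. The first is of a kind familiar from
spectral geometry; compare \cite{tan}.

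\medskip\noindent
\textbf{Lemma 1.} \emph{Under {\rm(I)}, the metric is real-analytic, $Q=R(u)/6$
at all non-conjugate points of all geodesics, and}
\begin{equation}
\triangle R+|\Rm|^2-|\Ric|^2=0. \label{a2}
\end{equation}
\emph{If $d=3$ and $R$ attains its minimum, the curvature is constant.}

\emph{Proof.} The first DeWitt coefficient of $\triangle-R/6$ is $\theta^{-1/2}$
times the mean of $Q-R/6$ over the geodesic segment, so it vanishes. Its
second-order Taylor coefficient is known \cite{df} to be $1/180$ times the
left-hand side of
\begin{equation}
3\triangle R_{ij}-\nabla_i\nabla_jR-4R_{ik}R^k{}_j+2R^{kl}R_{kilj}
+2R^{klp}{}_iR_{klpj}=0. \label{ell}
\end{equation}
The trace of this equation is twice (\ref{a2}). In harmonic coordinates,
(\ref{ell}) is a quasilinear system of fourth order for $\omega_{ij}$, with the
principal symbol
\[
\eta_{ij}\mapsto-\tfrac12|p|^2\bigl(3|p|^2\eta_{ij}-p_ip_j\tr\eta\bigr).
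\]
If this vanishes for $p\ne0$, its trace gives $\tr\eta=0$, and then $\eta=0$.
The system is therefore elliptic, and its smooth solutions are analytic
\cite{mor}. For a large integer $N$, the function $\theta^N(Q-R/6)$ is analytic
on the whole of $T_{u_0}\Sigma$. It vanishes near zero, hence everywhere.

For $d=3$ one has $|\Rm|^2=4|\Ric|^2-R^2$, so (\ref{a2}) becomes
$\triangle R=-3|\Ric-R\omega/3|^2$. By the strong minimum principle $R$ is
constant, and then $\Ric=R\omega/3$. \hfill$\Box$

\medskip
The second lemma describes the caustics. A conjugate vector in $T_{u_0}\Sigma$
is called \emph{regular} if it has a neighborhood in which each ray from zero
contains at most one conjugate vector. By Warner's theorems \cite{war}, the
regular conjugate vectors form a hypersurface ${\cal C}$ transversal to the
rays, on which the multiplicity $k$ is locally constant. For $k\ge2$ the kernel
of $d\exp_{u_0}$ is tangent to ${\cal C}$. Along a ray, $\theta$ vanishes to
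order exactly $k$, so ${\cal C}$ is analytic when the metric is.

\medskip\noindent
\textbf{Lemma 2.} \emph{Under {\rm(I)}, every regular conjugate vector has
multiplicity $k=2$.}

\emph{Proof.} Suppose first that the kernel is transversal to ${\cal C}$ at some
point. Then $k=1$ and $\exp_{u_0}$ has a fold there. In suitable coordinates it
is $(\tau,z)\mapsto(\rho=\tau^2,z)$, and
$|\theta|^{-1/2}=\rho^{-1/4}B(\sqrt\rho,z)$ with $B$ smooth and positive. It
follows that $Q\sim\frac5{16}|\nabla\rho|^2\rho^{-2}$, which contradicts
$Q=R/6$.

So the kernel is tangent to ${\cal C}$. Then $\exp_{u_0}$ maps a small piece of
${\cal C}$, with $k$-dimensional fibers, onto a connected analytic submanifold
$F$ of codimension $k+1$. By the Gauss lemma, the length of the geodesics is
constant on the fibers. It defines an analytic function $S$ on $F$, and the
terminal tangents at $f\in F$ have the form
\[
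\nu(f,e)=\nabla^FS+\sqrt{1-|\nabla^FS|^2}\;e,\qquad e\perp T_fF,\quad|e|=1.
\]
Different geodesics in a fiber have different terminal tangents. Hence
$|\nabla^FS|<1$, and by invariance of domain the pairs $(f,e)$ which occur fill
an open subset of the unit normal bundle ${\cal N}$ of $F$. The analytic map
$(f,e)\mapsto\exp_f(-S(f)\nu(f,e))$ equals $u_0$ on this subset. Since
${\cal N}$ is connected, it equals $u_0$ everywhere. Thus \emph{the whole
sphere} $S^k$ of directions $e$ is reached by geodesics from $u_0$.

Let $v(f,e)$ be their initial directions, and put $X=(S(f)+\tau)v(f,e)$. Then
\[
\exp_{u_0}X=\exp_f\bigl(\tau\nu(f,e)\bigr).
\]
The terminal unit tangent, as a function of $(f,e,\tau)$, is an immersion at
$\tau=0$, because $\nu$ is not tangent to $F$. This function factors smoothly
through $X$. Consequently $(f,e,\tau)\mapsto X$ is a local diffeomorphism at
every point with $\tau=0$.

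For small $\tau\ge0$, the variables $(f,e,\tau)$ are related to polar Fermi
coordinates around $F$ by a diffeomorphism which is smooth up to $\tau=0$. If
$\rho$ is the distance to $F$, the volume element in these coordinates is
$\rho^k$ times a smooth positive function. Therefore
$|\theta|^{-1/2}=\rho^{-k/2}B$, where $B$ is smooth and positive up to $\rho=0$
on the whole of $S^k$. On such a function,
\[
\rho^2\triangle=(\rho\partial_\rho)^2+(k-1)\rho\partial_\rho
+\triangle_{S^k}+O(\rho).
\]
Since $\rho^2Q\to0$, the restriction of $B$ to a normal sphere at $\rho=0$
satisfies
\[
\triangle_{S^k}B=\tfrac14k(k-2)B .
\]
Integration over $S^k$ gives $k=2$. \hfill$\Box$

\medskip
For the third lemma, let $\gamma$ be a geodesic translated by an isometry
$\phi$, so that $\phi\gamma(s)=\gamma(s+L)$ with $L>0$. A closed geodesic is the
case $\phi={\rm id}$. If $g^s$ is the geodesic flow, the map
$\Pi=\phi_*^{-1}g^L$ fixes $v_0=\dot\gamma(0)$. Let $P$ be its linearization on
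normal Jacobi fields. The geodesic is \emph{hyperbolic} if $P$ has no eigenvalue
of modulus one.

\medskip\noindent
\textbf{Lemma 3.} \emph{If {\rm(I)} holds and such a hyperbolic geodesic exists,
then $d=3$.}

\emph{Proof.} Put $J=s^{d-1}\theta$ and $w=|J|^{-1/2}$. The polar form of
$\triangle$ gives
\begin{equation}
\frac{\triangle w}{w}=Q-\frac{\kappa}{s^2},\qquad
\kappa\defst\frac{(d-1)(d-3)}4 . \label{w}
\end{equation}
We show that the left-hand side cannot reproduce the term $\kappa/s^2$.

The stable and unstable spaces $E^s$, $E^u$ of $P$ are Lagrangian. Hence the
points at which some non-zero field from either space vanishes are isolated on
$\gamma$. Choose $u_0=\gamma(0)$ and $\gamma(r)$, $r>0$, away from these points.
For $j=0,1,2,\dots$, and $(v,\tau)$ near $(v_0,r)$, define
\[
\Phi_j(v,\tau)=\pi g^\tau\Pi^jv=\phi^{-j}\exp_{u_0}\bigl((jL+\tau)v\bigr),
\]
where $\pi$ is the projection to $\Sigma$. Composition with $\Pi$ is an
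invertible linear operator on the finite-dimensional space of jets of functions
at $v_0$, of any fixed order. So every Taylor coefficient of $\Phi_j$ at
$(v_0,r)$ is an \emph{exponential polynomial} in $j$, that is, a finite sum
$\sum_\mu p_\mu(j)\mu^j$ with $\mu\ne0$. Such sequences form a ring, and each
determines its polynomials $p_\mu$ uniquely.

Let $J_j$ be the Jacobian of $\Phi_j$ at $(v_0,r)$. Up to sign it is the value
of $J$ at $s=jL+r$. Compute $\triangle w/w$ in the coordinates $(v,\tau)$. The
result is a fixed polynomial in the Taylor coefficients of $\Phi_j$, divided by
a power of $J_j$. By Lemma 1, $Q=R(\gamma(r))/6$ for all $j$. Thus (\ref{w})
gives, for a large even $N$,
\begin{equation}
\kappa J_j^N=(jL+r)^2Z_j, \label{poly}
\end{equation}
with an exponential polynomial $Z_j$. By continuity this holds also when
$J_j=0$.

The number $\lambda=\det(P|E^u)$ is a simple eigenvalue of $\wedge^{d-1}P$, and
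all other eigenvalues have smaller modulus. Hence $J_j$ is $A\lambda^j$ plus
terms with $|\mu|<|\lambda|$, where $A$ is a constant. The fields vanishing at
$\gamma(0)$ are transversal to $E^s$, and no non-zero field of $E^u$ vanishes at
$\gamma(r)$. Therefore $A\ne0$. Comparing the coefficients of $\lambda^{Nj}$ in
(\ref{poly}), we find that the constant $\kappa A^N$ is divisible by the
polynomial $(jL+r)^2$. So $\kappa=0$. \hfill$\Box$

\medskip
\emph{Proof of Theorem 2.} (a) Once Lemma 2 is available, one can follow Bott's
argument for Lie groups \cite{mil}; see also \cite{lei} on taut manifolds. We
work on the universal cover $\tilde\Sigma$.

Consider a geodesic segment from $u_0$ with non-conjugate ends. Nearby segments
have the same Morse index. Choose among them one with the largest number of
distinct conjugate points. Conjugate points persist under small perturbations,
so by maximality all those on the chosen segment are regular. By Lemma 2 the
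index is even.

If $u$ is a regular value of $\exp_{u_0}$, the space ${\cal P}$ of paths from
$u_0$ to $u$ has the homotopy type of a cell complex with one cell for each
geodesic, of dimension equal to its index (\cite{mil}, Theorem 17.3). All cells
have even dimension, so they freely generate the homology. Since ${\cal P}$ is
connected, \emph{exactly one geodesic has index zero}, namely the shortest one.
There are no cells of dimension one, so $\pi_2(\Sigma)=\pi_1({\cal P})=0$. By
the Hurewicz theorem, $\pi_3(\Sigma)=\pi_2({\cal P})=H_2({\cal P})$, which is
free abelian.

If there are conjugate points, choose $u_0$ and a segment as above which
contains one, and cut the segment just after its first conjugate point. By
Sard's theorem, a small perturbation makes its end a regular value. This
geodesic has index two, so $\pi_3(\Sigma)\ne0$.

A compact $\tilde\Sigma$ must have conjugate points. A homotopy $d$-sphere with
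$\pi_2=0$ and $\pi_3\ne0$ has $d=3$, and Lemma 1 then shows that it is round.

(b) This follows from Lemmas 3 and 1, since a space of constant non-negative
curvature has no hyperbolic geodesic.

(c) On a Riemannian product, $\theta$ is multiplicative and $Q$ is additive. So
(I) holds if and only if it holds on each de Rham factor of $\tilde\Sigma$. It
holds on the Euclidean factor. Let $M$ be a non-flat irreducible factor.

A subgroup of finite index in $\pi_1(\Sigma)$ preserves the factors. Poincar\'e
recurrence, followed by projection to $M$, shows that every unit vector of $M$
is non-wandering modulo isometries. This is the \emph{duality condition}. Under
it, the rank rigidity theorem \cite{bal,bs} states that $M$ is either symmetric
or has a geodesic with no non-zero parallel normal Jacobi field. In the second
case, such a geodesic can be chosen to be translated by an isometry
(\cite{bal}, Chapter III). It is hyperbolic, because an eigenvalue of modulus
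one would give a bounded Jacobi field, and such fields are parallel in
non-positive curvature. Then (I) and Lemma 3 give $\dim M=3$. The scalar
curvature of $\tilde\Sigma$ attains its minimum, hence so does that of $M$. By
Lemma 1, $M$ has constant curvature. Thus (I) forces $M$ to be symmetric in both
cases.

For a symmetric space of non-compact type, let $\alpha$ run over the positive
restricted roots, with multiplicities $m_\alpha$, and put
$\varrho=\frac12\sum m_\alpha\alpha$. On a maximal flat,
$\theta=\prod(\sinh\alpha/\alpha)^{m_\alpha}$, and the standard formula for the
radial part of $\triangle$ \cite{cam,hel} gives
\begin{equation}
Q=-|\varrho|^2+\sum_{\alpha}
\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}{4}
\Bigl(\frac1{\alpha^2}-\frac1{\sinh^2\alpha}\Bigr). \label{sym}
\end{equation}
If $Q$ is constant, it has no poles on the complex hyperplanes $\alpha=i\pi$.
This gives $m_\alpha=2$ whenever $2\alpha$ is not a root. It then excludes roots
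whose double is a root, since their coefficients would be positive. Conversely,
a reduced root system with all multiplicities equal to two makes $Q$ constant.
By the classification of symmetric spaces \cite{hel}, these are exactly the
spaces $G_{\mathbb C}/G$. \hfill$\Box$

\medskip
\emph{Proof of Theorem 3.} For $n=4$, conditions (C) and (I) are the same, and
Lemma 1 gives constant curvature. Conversely, for constant curvature only the
first term of (\ref{id}) survives, and it equals $R/6$.

Let $n\ne4$ and assume (C). Setting $u_0=u$ gives $R=0$, and hence $Q=0$. For
$d=2$ this is flatness. For $d\ge4$, equation (\ref{a2}) becomes
\[
|W|^2+\frac{6-d}{d-2}\,|\Ric|^2=0,
\]
where $W$ is the Weyl tensor. So $\Sigma$ is flat also for $n=5,6$. For
$n\ge7$, take the product of the unit three-sphere, a closed three-manifold of
curvature $-1$ and a flat torus of dimension $n-7$. It has $R=6-6=0$ and
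$Q=1-1=0$, so it is a non-flat example.

A closed space with $R=0$ and without conjugate points is flat by the
Hopf--Green theorem \cite{gre}. By Theorem 2(a), a non-flat $\Sigma$ therefore
has $\pi_2=0$ and $\pi_3\ne0$.

Finally, suppose that $\pi_1(\Sigma)$ is finite, so that $\tilde\Sigma$ is
compact. Let $U\subset T_{u_0}\tilde\Sigma$ be the open star-shaped set of
vectors $X$ for which the segment $[0,X]$ contains no conjugate vector. For a
dense set of $X\in U$, the point $\exp_{u_0}X$ is a regular value. The
corresponding geodesic has index zero, so it is the shortest one by the proof of
Theorem 2(a). Hence $U$ is bounded. On $\partial U$ one has $\theta=0$, because
a conjugate vector strictly inside the segment would persist on neighboring
rays. By Lemma 1, $Q=0$ throughout $U$. Thus $\theta^{-1/2}$ is harmonic on $U$
for the pulled-back metric, and it tends to $+\infty$ at $\partial U$. It is
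non-constant and has an interior minimum, which is impossible. The last
statement of the theorem follows, since closed flat and hyperbolic spaces have
infinite fundamental groups. \hfill$\Box$

\medskip
It remains to see why the requirement of \cite{cht} should select the
long-distance value of $Q$. A stationary field obeys
$(\triangle-\xi R+p^2)\psi=0$, where $p$ is the wave number. Insert the outgoing
wave $\psi=w\exp i(ps+\beta/2p)$. At order $p^0$, equation (\ref{w}) gives
\[
\beta'=Q-\xi R-\kappa/s^2 .
\]
In hyperbolic space, by (\ref{sym}), the right-hand side equals
$(\xi_c-\xi)R-\kappa/\sinh^2s$. The first correction to the Hamilton--Jacobi
phase therefore stays bounded as $s\to\infty$ exactly when $\xi=\xi_c(n)$. This
is a static counterpart of the condition of \cite{cht}. It tests $Q$ on long
geodesics, whereas the value $1/6$ tests it at a single point.

These results are restricted to globally static space-times and to the potential
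(\ref{Q}). I have not determined whether every closed space satisfying (I) is
locally a product of a flat space, compact groups and their duals. For the
five- and six-dimensional brane models mentioned in \cite{mys}, Theorem 3
excludes exact coincidence of the Hamiltonians on every curved closed spatial
section. By Theorem 1, however, this is no argument against conformal coupling
of a bulk scalar field: on hyperbolic sections, quantized geodesic motion itself
gives $\xi_c(n)$ at long distances.

\end{document}
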